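\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\lstar}{\ell^\star}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Wealth}{Wealth}
\DeclareMathOperator{\KL}{KL}

\title{Learned Priors for Betting Tests with Vector Payoffs:\\ Near-Optimal Power and Expected Time at Every Alternative}
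\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a bounded scalar mean, a universal portfolio with a well-chosen prior has optimal expected rejection time, uniformly over the alternatives. Most hypotheses, however, involve several moments, and they are often nonconvex or have unbounded payoffs. Can one betting strategy be optimal for all of them? We construct one by learning the prior from the data. For every hypothesis about the mean of a $d$-dimensional vector, every i.i.d.\ alternative, and every sample size $n$, our level-$\alpha$ test has rejected whenever a given competing test rejects, except with probability $\eta$. The competitor may know both the alternative and $n$. Its only handicap is that the logarithm of its inverse level exceeds $L=\ln(1/\alpha)+\ln\ln(en)$ by a term of order $d\ln(d(L+2)/\eta)$. We need no boundedness, moment, or convexity assumption, and our test stays valid for dependent observations. Under a handicap of the same form, its expected rejection time is within a factor $1+\epsilon$ of that of any sequential test. We also prove that no fixed prior can do this. In dimension two or more, every equally valid test that ignores the order of the observations has an alternative where it pays $\alpha^{-1/2}$ in place of $\ln(1/\alpha)$. The positive results extend to confidence sequences for arbitrary functions of the mean and to estimating equations of finite VC dimension.
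\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a hypothesis about finitely many expectations, such as a claim about a variance, a correlation, a regression coefficient, or the cells of a contingency table. If the vector $X_i\in\R^d$ collects the relevant statistics of the $i$th observation, the hypothesis says that the mean of $X_i$ lies in some set $M$. We can test it by betting against each $m\in M$. A prior $F$ over the admissible bets $\beta$ gives the wealth of a universal portfolio~\citep{Cover91},
\begin{equation}
\label{eq:fixed-prior}
\int\prod_{i=1}^n\bigl(1+\langle\beta,X_i-m\rangle\bigr)\,\mathrm dF(\beta)\,.
\end{equation}
By the inequality of \citet{Ville39}, stopping when this wealth is at least $1/\alpha$ for all $m\in M$ is a test of level $\alpha$.

How fast can such a test be? \citet{Orabona26} answered this question when $X_i\in[0,1]$ and $M$ is a point. Let $\lstar_Q$ be the best expected log growth under the alternative $Q$, and let $\LL(x):=\ln\max\{1,\ln(1/x)\}$. His results imply that priors of the type introduced by \citet{Robbins70} have expected rejection time at most $(1+o(1))B_\alpha(Q)$, uniformly in $Q$ as $\alpha\to0$, where
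\begin{equation}
\label{eq:benchmark}
B_\alpha(Q):=\frac{\ln(1/\alpha)+\LL(\lstar_Q)}{\lstar_Q}\,.
\end{equation}
He also proved that the leading constant cannot be improved.

Three difficulties appear beyond this model. With several payoffs, the useful bets can form a thin set whose orientation depends on the unknown law. With unbounded payoffs, the growth rate no longer determines how soon a test can stop. With a nonconvex $M$, there is no single least favorable null law to bet against. We therefore ask a question that refers to no benchmark formula: \emph{is there one betting strategy that, at every alternative, does nearly as well as the best test designed for that alternative?}

We show that there is. The strategy watches the first $t$ observations and discards the bets that would have moved its wealth appreciably. It then runs a universal portfolio with the uniform prior on the remaining bets. Averaging over $t=0,1,2,4,\ldots$ gives a test martingale with no tuning parameter.

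Our main result compares this martingale with an arbitrary test of $M$ on $n$ observations (Theorem~\ref{thm:power}). Suppose the competitor has level $\alpha'$, where
\[
\ln\frac1{\alpha'}=L+Cd\ln\frac{d(L+2)}\eta,\qquad L=\ln\frac1\alpha+\ln\ln(en),
\]
and $C$ is an absolute constant. Then, under every law $Q$, the probability that the competitor rejects and our test has not is at most $\eta$. So a single anytime-valid test nearly attains the Neyman--Pearson power envelope of all these hypotheses, at all sample sizes. Theorem~\ref{thm:time} gives the corresponding comparison of expected rejection times. For bounded bets, it yields \eqref{eq:benchmark} with leading constant 1, in every dimension and for every null set (Corollary~\ref{cor:bounded}).

The dependence of the prior on the data cannot be removed. Theorem~\ref{thm:order} shows that, for $d\geq2$, every fixed prior exceeds \eqref{eq:benchmark} by an unbounded factor. The same is true of every test that is valid for martingale differences and whose rejection regions ignore the order of the sample. In particular, the existence of optimal priors in the scalar model does not carry over to the square $[-1,1]^2$.

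Section~\ref{sec:cs} turns the power comparison into an accuracy guarantee for confidence sequences. Section~\ref{sec:equations} extends the two main theorems to estimating equations that are nonlinear in the parameter.

\section{Related work}
\label{sec:related}

Universal portfolios were used for confidence sequences by \citet{OrabonaJ24} in the scalar case and by \citet{RyuW24} for bounded vectors. \citet{ArnoldMZ26} study how the covariance enters the optimal multivariate bet. The log-optimal bet is characterized by an expected-ratio inequality~\citep{BellC88}, which \citet{LarssonRR25} extend to arbitrary nulls. We use this inequality to construct null laws.

\paragraph{Optimal rejection times.}
\citet{Farrell64} showed that an iterated logarithm is unavoidable near the null. For general composite hypotheses, \citet{AgrawalRR26} prove lower bounds in two separate limits: $\alpha\to0$ at a fixed alternative, and alternatives approaching the null at a fixed $\alpha$. They give conditions for matching the first bound and the order of the second. For portfolios of finitely many e-values, \citet{Waudby-SmithSJ26} attain the first bound from sublinear regret and a moment condition. \citet{RamR26}, \citet{Ramdas26}, and \citet{DegenneS26} identify the fixed-alternative constant for an arbitrary null, and the last two papers study when one test attains it throughout a class. These results do not control the leading constant when the alternative approaches the null as $\alpha\to0$. The closest work to ours is \citet{Orabona26}, who does so for a bounded scalar mean. Section~\ref{sec:comparison} compares the guarantees.

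\paragraph{Tests that are optimal against all alternatives.}
\citet{Hoeffding65} proved that the likelihood-ratio test on a finite alphabet has the best error exponent at every alternative. \citet{Kitamura01} and \citet{KitamuraSS12} obtain analogues for empirical likelihood under moment restrictions. These are large-deviation limits at a fixed alternative. Theorem~\ref{thm:power} is a finite-sample statement of the same kind, for a different test, and it is uniform over alternatives.

\paragraph{Mixtures in several dimensions.}
Iterated-logarithm bounds for self-normalized vector martingales contain the logarithm of a condition number or a related determinant~\citep{WhitehouseWR23,Janz26}. \citet{ChenQRZ26} use adaptively chosen directions to rule out sublinear scale-invariant bounds for $d\geq2$. The null process in our Theorem~\ref{thm:order} also chooses directions adaptively, but it must in addition imitate an i.i.d.\ sample. \citet{RamdasM26} adapt to the covariance by dividing the error probability over a countable family of whitening matrices. Building a prior from a training sample is familiar from Bayesian model selection~\citep{BergerP96}. Combining geometrically spaced time scales goes back to \citet{DarlingR67}; see also \citet{HowardRMS21}.

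\section{Setting}
\label{sec:setting}

The observations take values in a known Borel set $\cX\subseteq\R^d$, which may be unbounded. Let $\Theta$ be the interior of its convex hull, and fix any nonempty $M\subseteq\Theta$. The \emph{i.i.d.\ null} is
\[
\cP_0:=\{P\text{ on }\cX:\E_P\|X\|<\infty,\ \E_P[X]\in M\}\,.
\]
The larger \emph{conditional null} contains all processes with $\E[X_i\mid X_1,\ldots,X_{i-1}]=m$ for all $i$, for some $m\in M$. An alternative is any law $Q$ on $\cX$, sampled i.i.d. It need not have a mean.

A test $\phi$ on $n$ observations rejects when $\phi=1$. A sequential test is a stopping time $\tau\geq1$ and rejects when $\tau<\infty$. Both may use an independent random seed. Unless we say otherwise, a test has level $\alpha$ if it rejects with probability at most $\alpha$ under every $P\in\cP_0$. Throughout, $0<\alpha\leq1/2$.

\paragraph{Bets.}
We identify a bet with its gain, so the bets against $m\in\Theta$ are
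\[
\cK(m):=\{h:h(x)=\langle\beta,x-m\rangle\text{ for some }\beta\in\R^d,\ h\geq-1\text{ on }\cX\}\,.
\]
Since $m$ is interior, this is a compact convex set containing zero. Volumes always refer to Lebesgue measure on its linear span.

\paragraph{Portfolios with learned priors.}
After $t\geq0$ observations, define
\begin{equation}
\label{eq:body}
\|h\|_t^2:=\sum_{i=1}^th(X_i)^2+\Bigl(\sum_{i=1}^th(X_i)\Bigr)^2,\qquad
\cK_t(m):=\{h\in\cK(m):\|h\|_t\leq1\}\,.
\end{equation}
The set $\cK_t(m)$ is convex and has positive volume. Let $F_{t,m}$ be the uniform distribution on it. Set $t_0:=0$, $t_k:=2^{k-1}$ for $k\geq1$, and $w_k:=1/\log_2(k+2)-1/\log_2(k+3)$, so that $\sum_{k\geq0}w_k=1$. With empty products equal to 1, our wealth and our test are
\begin{equation}
\label{eq:wealth}
\Wealth_n(m):=\sum_{k\geq0}w_k\int\prod_{i=t_k+1}^n(1+h(X_i))\,\mathrm dF_{t_k,m}(h),\qquad
\tau_\alpha:=\inf\Bigl\{n\geq1:\inf_{m\in M}\Wealth_n(m)\geq\frac1\alpha\Bigr\}\,.
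\end{equation}
By dominated convergence, the wealth is continuous in $m$, so the infimum can be taken over a countable dense subset of $M$. Each prior is determined before the observations on which it bets. Hence $\Wealth_n(m)$ is a nonnegative martingale starting at 1 when the conditional mean is $m$. By Ville's inequality, $\tau_\alpha$ has level $\alpha$ under the conditional null.

\section{Main results}
\label{sec:main}

We compare $\tau_\alpha$ first with fixed-sample tests and then with sequential ones. The competitors only need to be valid under the i.i.d.\ null. The letter $C$ denotes an absolute constant, which may differ between statements. Complete proofs are in Appendices~\ref{app:general} and~\ref{app:main}.

\subsection{Power at every sample size}

\begin{theorem}
\label{thm:power}
Let $n\geq1$, $\eta\in(0,1)$, and $L:=\ln(1/\alpha)+\ln\ln(en)$. Let $\phi$ be any test on $n$ observations with level $\alpha'$, where
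\begin{equation}
\label{eq:handicap}
\ln\frac1{\alpha'}\geq L+Cd\ln\frac{d(L+2)}{\eta}\,.
\end{equation}
Then, for every law $Q$ on $\cX$,
\begin{equation}
\label{eq:power}
\Pr_Q\Bigl\{\phi=1\ \text{ and }\ \inf_{m\in M}\Wealth_n(m)<1/\alpha\Bigr\}\leq\eta\,.
\end{equation}
In particular, $\Pr_Q\{\tau_\alpha\leq n\}\geq\Pr_Q\{\phi=1\}-\eta$.
\end{theorem}
\begin{proof}[Proof sketch]
Let $\Lambda$ be of order $\operatorname{poly}(d,L,1/\eta)$, and take the term of \eqref{eq:wealth} with $t\approx n/\Lambda^{12}$. This training sample is too short to exclude any bet that matters at horizon $n$. It is long enough that every retained bet, once halved, loses only $\operatorname{poly}(\Lambda)$ in log wealth. The volume argument for universal portfolios then gives regret $O(d\ln\Lambda)$ in place of $O(d\ln n)$, simultaneously for all $m$.

If some $m\in M$ has not been excluded, its log-optimal bet has therefore earned little. That wealth bounds the likelihood ratio of the alternative to a null law, so a valid competitor is unlikely to reject. The difficulty is that $m$ depends on the data, and with unbounded payoffs it can be tailored to individual outliers. We replace the outlier part of $Q$ by the empirical law of $\operatorname{poly}(\Lambda)$ draws from it, which barely changes the law of the sample. After this replacement, $\Lambda^{O(d)}$ null laws represent all of $M$, and a union bound applies.
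\end{proof}

The correction in \eqref{eq:handicap} depends on neither $\cX$, $M$, nor $Q$. In particular, it contains no range, variance, or condition number.

\subsection{Expected rejection times}

\begin{theorem}
\label{thm:time}
Let $N\geq1$, $\epsilon\in(0,1)$, and $L:=\ln(1/\alpha)+\ln\ln(eN)$. Let $Q$ be any law on $\cX$. Suppose that some sequential test $\tau'$ has $\E_Q[\tau']\leq N$ and level $\alpha'$, where
\begin{equation}
\label{eq:handicap-time}
\ln\frac1{\alpha'}\geq L+Cd\ln\frac{d(L+2)}{\epsilon}\,.
\end{equation}
Then $\E_Q[\tau_\alpha]\leq(1+\epsilon)N$.
\end{theorem}
\begin{proof}[Proof sketch]
Up to time $O(N/\epsilon)$, apply Theorem~\ref{thm:power} to $\ind\{\tau'\leq n\}$ and sum over $n$. At later times, apply it to a majority vote among independent runs of $\tau'$.
\end{proof}

The comparison becomes a formula when the bets are bounded. Suppose that $1+h\leq B$ on $\cX$ for all $h\in\cK(m)$ and $m\in M$. This holds when $\cX$ is bounded and $M$ stays away from the boundary of $\Theta$. Define
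\[
\lstar_Q:=\inf_{m\in M}\ \max_{h\in\cK(m)}\E_Q[\ln(1+h(X))]\,.
\]
The construction in Lemma~\ref{lem:kelly} gives $\inf_{P\in\cP_0}\KL(Q\|P)\leq\lstar_Q$. Hence every sequential test of level $\alpha$ has expected time at least $\ln(1/\alpha)/\lstar_Q$, by \citet[Theorem~3.1]{AgrawalRR26}.

\begin{corollary}
\label{cor:bounded}
Assume the bets are bounded as above. Let $\lstar_Q>0$ and $x:=\ln(1/\alpha)+\LL(\lstar_Q)$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt,topsep=2pt]
\item If $M$ is a point, then $\lstar_Q\,\E_Q[\tau_\alpha]\leq x+\ln B+Cd\ln\bigl(d(x+\ln B+2)\bigr)$.
\item For every $M$ and $\epsilon>0$, we have $\lstar_Q\,\E_Q[\tau_\alpha]\leq(1+\epsilon)x+C_{d,B,\epsilon}$, where the constant depends only on $d,B,\epsilon$.
\end{enumerate}
Thus $\E_Q[\tau_\alpha]\leq(1+o(1))B_\alpha(Q)$ as $\alpha\to0$, uniformly over $Q$, $M$, and $\cX$ for fixed $d$ and $B$.
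\end{corollary}

\subsection{Comparison with earlier guarantees}
\label{sec:comparison}

Both terms of $x$ have the best possible coefficient. For the first, this is the information bound above. For the second, it follows from \citet[Theorem~5 and Proposition~3]{Orabona26}, whose lower bound is proved with Bernoulli alternatives. For a point null and fixed $B$, part (i) keeps the leading constant even when $d$ grows, provided that $d=o(\ln(1/\alpha)/\ln\ln(1/\alpha))$. An analysis through worst-case portfolio regret gives instead a term of order $d\ln(1/\lstar_Q)$, which is exponentially larger than $\LL(\lstar_Q)$.

The scalar result of \citet{Orabona26} is finer in one respect. Its adaptation cost is $\LL(|\beta_Q^\star|)$, where $\beta_Q^\star$ is the log-optimal bet, and this can be smaller than $\LL(\lstar_Q)$ when the variance vanishes. Averaging his wealth with ours keeps both guarantees, with $\alpha/2$ in place of $\alpha$.

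Without bounded bets, no uniform formula in terms of $\lstar_Q$ is possible. Take $\cX=[0,\infty)$, $M=\{1\}$, and $Q=(1-p)\delta_1+p\delta_R$. The growth rate $p\ln R$ is unbounded in $R$. Yet every valid test has expected time at least $(1-\alpha)/p$, since it rejects with probability at most $\alpha$ on the all-ones path. This is why Theorem~\ref{thm:time} compares with the best test directly.

\subsection{Fixed priors are not enough}

\begin{definition}[Order invariance]
A sequential test is \emph{order-invariant} if it has the form $\tau=\inf\{n\geq1:(X_1,\ldots,X_n)\in A_n\}$, where each Borel set $A_n$ is invariant under permutations of the $n$ observations.
\end{definition}

This class contains the tests based on \eqref{eq:fixed-prior}, for all priors, including priors that depend on $\alpha$. It also contains the tests that compare the best wealth in hindsight with a threshold depending on $n$, and all tests based on the running mean and covariance.

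\begin{theorem}
\label{thm:order}
Let $d\geq2$, $\cX=[-1,1]^d$, and $M=\{0\}$. There are absolute constants $c,\alpha_0>0$ with the following property. If $\alpha\leq\alpha_0$ and $\tau$ is order-invariant with level $\alpha$ under the conditional null, then some finitely supported $Q$ with $\lstar_Q>0$ satisfies
\[
B_\alpha(Q)\leq\frac{2\ln(1/\alpha)}{\lstar_Q}\qquad\text{and}\qquad\E_Q[\tau]\geq\frac{c}{\sqrt\alpha\;\lstar_Q}\,.
\]
\end{theorem}
\begin{proof}[Proof sketch]
The alternative draws one of about $1/\alpha$ nearly parallel directions and multiplies it by a slightly biased sign. The $j$th direction encodes the biases of the earlier ones, so that a single bet profits from all the biases. A null process can produce a similar sample from fair signs. It visits the directions in order, and chooses each one after seeing which way the previous signs happened to lean. Only the order of the sample reveals this selection.
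\end{proof}

Our test is also valid under the conditional null. On the same alternatives, its expected time is at most $(2+o(1))\ln(1/\alpha)/\lstar_Q$ for fixed $d$, by Corollary~\ref{cor:bounded}.

\section{Confidence sequences for functions of the mean}
\label{sec:cs}

The wealth in \eqref{eq:wealth} does not depend on $M$, so all our tests come from one sequence of sets,
\[
C_n^\alpha:=\Bigl\{m\in\Theta:\max_{s\leq n}\Wealth_s(m)<1/\alpha\Bigr\}\,.
\]
With probability at least $1-\alpha$, these sets contain a constant conditional mean in $\Theta$ at all times. For any $f:\Theta\to\R$, they give the time-uniform lower bound $\underline f_n:=\inf\{f(m):m\in C_n^\alpha\}$. This bound clears each threshold nearly as often as any fixed-sample bound does.

\begin{corollary}
\label{cor:cs}
Let $n,\eta,\alpha'$ be as in Theorem~\ref{thm:power}. Let $\widehat f$ be a statistic of $n$ observations such that $\Pr_P\{\widehat f>f(\E_P[X])\}\leq\alpha'$ for every $P$ with mean in $\Theta$. Then, for every $Q$ and $u\in\R$,
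\[
\Pr_Q\{\underline f_n<u\leq\widehat f\}\leq\eta\,.
\]
\end{corollary}
\begin{proof}
Let $M:=\{m\in\Theta:f(m)<u\}$, which we may assume is nonempty. The test $\ind\{\widehat f\geq u\}$ has level $\alpha'$ for $M$. If $\underline f_n<u$, some $m\in M$ has $\Wealth_n(m)<1/\alpha$. Apply \eqref{eq:power}.
\end{proof}

Upper bounds follow by replacing $f$ with $-f$. No smoothness is needed, so $f$ can be a ratio, a correlation, a maximum of coordinates, or an eigenvalue of a covariance matrix.

\section{Estimating equations}
\label{sec:equations}

Quantiles and many regression parameters are defined by equations $\E[g_\theta(X)]=0$ that are nonlinear in $\theta$. Let $\cX$ now be any measurable space and $M$ any parameter set. For each $\theta\in M$, let $g_\theta:\cX\to\R^d$ be measurable, with zero in the interior of the convex hull of its range. Replacing $x-m$ by $g_\theta(x)$ in Section~\ref{sec:setting} defines the two nulls, the sets $\cK(\theta)$ and $\cK_t(\theta)$, the wealth, and a valid test $\tau_\alpha$. For measurability, we assume that the infimum in \eqref{eq:wealth} can be taken over a fixed countable subset of $M$.

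Two quantities take the place of the dimension. The second is a version of the capacity function of \citet{Alexander87}.

\begin{definition}[Complexity of the bets]
\label{def:complexity}
Let $\cH:=\bigcup_{\theta\in M}\cK(\theta)$ and $\psi(y):=\min\{y,2\}$. Let $V\geq d$ be a finite upper bound on the VC dimension of the subgraphs of $\cH$. For a law $Q$ and $x\geq1$, let $\Gamma_x\geq1$ be the smallest number such that, in outer expectation,
\[
\E_Q\Bigl[\sup\bigl\{\psi(h(X))^2:h\in\cH,\ \E_Q[\psi(h)^2]\leq r\bigr\}\Bigr]\leq\Gamma_x\,r\qquad\text{for all }r\geq1/x\,.
\]
\end{definition}

\begin{theorem}
\label{thm:general}
Fix any law $Q$ in the setting of this section.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt,topsep=2pt]
\item Theorem~\ref{thm:power} holds at $Q$ with \eqref{eq:handicap} replaced by $\ln(1/\alpha')\geq L+CV\ln(V\Gamma_n(L+2)/\eta)$.
\item Theorem~\ref{thm:time} holds at $Q$ with \eqref{eq:handicap-time} replaced by $\ln(1/\alpha')\geq L+CV\ln(V\Gamma_N(L+2)/\epsilon)$.
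\end{enumerate}
\end{theorem}

\begin{proposition}
\label{prop:capacity}
We always have $\Gamma_x\leq4x$. Moreover, the following bounds hold for all $x$.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=1pt,topsep=2pt]
\item If $g_\theta=g-\theta$, then $\Gamma_x\leq(d+1)^2$ for every $Q$, and we can take $V=d+1$.
\item If $\|g_\theta\|\leq b$ and $\E_Q[g_\theta g_\theta^\top]\succeq\lambda I$ for all $\theta\in M$, with $\lambda>0$, then $\Gamma_x\leq b^2/\lambda$.
\end{enumerate}
\end{proposition}

Part (i) makes Theorems~\ref{thm:power} and~\ref{thm:time} special cases of Theorem~\ref{thm:general}. Part (ii) applies, for example, to the $p$-quantile, where $g_\theta(x)=\ind\{x\leq\theta\}-p$. There, $V$ is an absolute constant and $\Gamma_x\leq\min\{p,1-p\}^{-2}$ for every $Q$. For an arbitrary VC family, the bound $\Gamma_n\leq4n$ adds at most $O(V\ln(4n))$ to the handicap.

\section{Conclusion}
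\label{sec:conclusion}

One family of test martingales nearly matches, at every i.i.d.\ alternative, the best test of any hypothesis about finitely many moments. Not knowing the alternative, monitoring continuously, and allowing dependence under the null together cost an iterated logarithm and a term of order $d\ln(d(L+2)/\eta)$ in the log level. On the cube in dimension two or more, no fixed prior achieves this.

We have not optimized the absolute constants, which are large, and we do not claim that the dimension term is optimal. Computation also remains to be studied. At time $n$, the wealth involves $O(\ln n)$ integrals of log-concave functions over convex sets, but minimizing it over a nonconvex null may be hard.

\appendix

\section{Proofs of Section~\ref{sec:equations}}
\label{app:general}

We begin with the general setting, because Theorems~\ref{thm:power} and~\ref{thm:time} follow from it. In this appendix, $c$ denotes an absolute constant that may change from line to line, and expectations without a subscript are under $Q$.

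We use three published facts about a class $\mathcal F$ of measurable functions with envelope $F$, meaning $|f|\leq F$ for all $f\in\mathcal F$. They require a countable subclass that is dense for pointwise convergence, which all our classes have.
\begin{enumerate}[label=(T\arabic*),leftmargin=*,itemsep=2pt]
\item Suppose the subgraphs of $\mathcal F$ have VC dimension at most $V$. For every probability measure $R$ and $0<\epsilon\leq1$, the class is covered by $(c/\epsilon)^{cV}$ balls of radius $\epsilon\|F\|_{L^2(R)}$ in $L^2(R)$ \citep[Theorem~2.6.7]{VaartW96}. By Sauer's lemma, any $k$ inequalities $f(x_j)>y_j$ have at most $(k+1)^V$ joint truth values as $f$ varies.
\item Under this covering bound, $Z:=\E\sup_f|\sum_{i=1}^s(f(X_i)-\E f)|$ is at most $c\sqrt{Vs\,\E F^2}$ \citep[Theorem~2.14.1]{VaartW96}.
\item If also $F\leq b$ and $\sup_f\E f^2\leq\sigma^2\leq\E F^2$, then $Z\leq c(\sqrt{Vs\sigma^2u}+Vbu)$, where $u:=\ln(c\sqrt{\E F^2}/\sigma)$ \citep[Corollary~5.1]{ChernozhukovCK14}.
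\end{enumerate}
The dimension in (T1) does not increase when we compose the class with a nondecreasing function or multiply it by a fixed indicator.

We also need two inequalities for $y\geq-1$ and $0\leq\lambda\leq1/2$:
\begin{equation}
\label{eq:elementary}
\ln(1+\lambda y)\geq\lambda\psi(y)-\lambda^2\psi(y)^2,\qquad
\frac1{1+y}\geq1-\psi(y)+\frac{\psi(y)^2}4\,.
\end{equation}
The first follows from $y\geq\psi(y)$ and $\ln(1+z)\geq z-z^2$ for $z\geq-1/2$. The second follows from $1/(1+y)=1-y+y^2/(1+y)$ when $y\leq2$, and its right side vanishes when $y>2$.

The first lemma turns the log-optimal bet into a change of measure. Its first half is the argument of \citet{BellC88}. Its second half adapts the completion of a reverse information projection to a null law; compare \citet{LarssonRR25}, \citet{Orabona26}, and \citet{DegenneS26}.

\begin{lemma}
\label{lem:kelly}
For every law $Q$ and $\theta\in M$, there is $h^\star\in\cK(\theta)$ such that $1+h^\star>0$ almost surely and $\E[(1+h)/(1+h^\star)]\leq1$ for all $h\in\cK(\theta)$. Every test $\phi$ on $n$ observations with level $\alpha'$ satisfies
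\begin{equation}
\label{eq:change}
\Pr_Q\Bigl\{\phi=1,\ \sum_{i=1}^n\ln(1+h^\star(X_i))\leq a\Bigr\}\leq e^a\alpha'\qquad(a\in\R)\,.
\end{equation}
\end{lemma}
\begin{proof}
Take $h_0$ in the relative interior of $\cK(\theta)$. For some $\gamma\in(0,1)$, every $h\in\cK(\theta)$ satisfies $h_0=\gamma h+(1-\gamma)h'$ with $h'\in\cK(\theta)$. Hence $1+h_0\geq\gamma(1+h)$, and in particular $1+h_0\geq\gamma$. By Fatou's lemma, $h\mapsto\E\ln((1+h)/(1+h_0))$ is upper semicontinuous. It attains a finite maximum at some $h^\star$, so $1+h^\star>0$ almost surely. For $Y:=(1+h)/(1+h^\star)-1\geq-1$, optimality gives $\E[\ln(1+sY)]/s\leq0$. Letting $s\downarrow0$ and using Fatou's lemma again gives $\E Y\leq0$.

Write $g:=g_\theta$. For $R>1$, define
\[
\mathrm d\nu_R:=\Bigl(1-\frac1R\Bigr)\frac{\ind\{\|g\|\leq R\}}{1+h^\star}\,\mathrm dQ,\qquad
\kappa:=1-\nu_R(\cX)>0,\qquad y:=-\frac1\kappa\int g\,\mathrm d\nu_R\,.
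\]
Let $f$ be a nonzero affine function on $\R^d$ that is nonnegative on $g(\cX)$. Then $f(0)>0$, since zero is interior to the convex hull, and $f(g)/f(0)-1\in\cK(\theta)$. The first part gives
\[
\kappa f(y)=f(0)-\int f(g)\,\mathrm d\nu_R\geq f(0)/R>0\,.
\]
By separation in $\R^d$, the point $y$ lies in the convex hull of $g(\cX)$. So $y=\int g\,\mathrm d\pi$ for a finitely supported law $\pi$, and $\nu_R+\kappa\pi\in\cP_0$. Validity of $\phi$, averaged over its seed, gives $\int\phi\,\mathrm d\nu_R^{\otimes n}\leq\alpha'$. Letting $R\to\infty$ gives $\E[\phi/\prod_i(1+h^\star(X_i))]\leq\alpha'$, which implies \eqref{eq:change}.
\end{proof}

\subsection{The learned prior}
\label{app:learned}

Fix $Q,n,\alpha,\eta$ as in Theorem~\ref{thm:general}(i). The event in \eqref{eq:power} is an increasing union of the corresponding events for finite subsets of $M$. Passing to a subset preserves the level of $\phi$ and the bounds $V$ and $\Gamma_n$. We may therefore assume that $M$ is finite. Then $\cH$ is a finite union of compact finite-dimensional sets, and all suprema below are measurable.

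Let $A$ be a sufficiently large absolute constant, and define
\[
\Lambda:=\bigl\lceil AV\Gamma_n(L+2)/\eta\bigr\rceil,\qquad\delta:=\Lambda^{-19}\,.
\]
Let $t=t_k$ be the largest of $t_0,t_1,\ldots$ that is at most $n/\Lambda^{12}$. The training indices are $T:=\{1,\ldots,t\}$ and the betting indices are $I:=\{t+1,\ldots,n\}$. For $h\in\cH$ and $U\in\{T,I\}$, put
\begin{gather*}
\rho(h):=\E\psi(h)^2+|\E\psi(h)|,\qquad
\widehat\rho_U(h):=\sum_{i\in U}\psi(h(X_i))^2+\Bigl|\sum_{i\in U}\psi(h(X_i))\Bigr|,\\
D_U(h):=\sum_{p=1}^2\Bigl|\sum_{i\in U}\bigl(\psi(h(X_i))^p-\E\psi(h)^p\bigr)\Bigr|,\qquad
G(h):=\sum_{i\in I}\ln(1+h(X_i))\,.
\end{gather*}
Then $\rho\leq6$ and $|\widehat\rho_U-|U|\rho|\leq D_U$. For $s\in[0,1]$, we have $sh\in\cH$, and $s\mapsto\rho(sh)$ is continuous and vanishes at zero. The bets that matter at horizon $n$ are
\[
\cB:=\{h\in\cH:n\rho(h)\leq\Lambda^6\}\,.
\]

\begin{lemma}
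\label{lem:training}
With probability at least $1-4/\Lambda$, both of the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=1pt,topsep=2pt]
\item Every $h\in\cB$ has $\|h\|_t\leq1$ and $D_I(h)\leq\Lambda^5$. In particular, $\widehat\rho_I(h)\leq2\Lambda^6$.
\item Every $h\in\cH$ with $\|h\|_t\leq1$ has $\widehat\rho_I(h)\leq4\Lambda^{18}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\geq1/n$, the class $\{\psi(h):\rho(h)\leq r\}$ has an envelope $F$ with $\E F^2\leq\Gamma_nr$. Squaring is 4-Lipschitz on $[-2,2]$, so the squared class satisfies the covering bound of (T1) with envelope $4F$. By (T2), the expected supremum of $D_U$ over these bets is at most $c\sqrt{V\Gamma_n|U|r}\leq\Lambda\sqrt{|U|r}$. Markov's inequality gives, with probability at least $1-1/\Lambda$,
\begin{equation}
\label{eq:deviation}
\sup_{\rho(h)\leq r}D_U(h)\leq\Lambda^2\sqrt{|U|r}\,.
\end{equation}
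We apply this at most four times.

Taking $U=I$ and $r=\Lambda^6/n$ gives the bound on $D_I$ in (a). Taking $U=T$ and the same $r$ gives $\widehat\rho_T(h)\leq\Lambda^{-6}+\Lambda^{-1}\leq1$ on $\cB$. Then $\psi$ truncates none of the training values, and $\|h\|_t^2\leq\widehat\rho_T(h)\leq1$.

For (b), we first show that $\|h\|_t\leq1$ implies $n\rho(h)\leq2\Lambda^{18}$. If $t=0$, this follows from $n<\Lambda^{12}$. Otherwise, take $U=T$ and $r=\Lambda^6/t$. If $\|h\|_t\leq1$ and $t\rho(h)>\Lambda^6$, some $s\in(0,1)$ has $t\rho(sh)=\Lambda^6$. Then \eqref{eq:deviation} gives $\widehat\rho_T(sh)\geq\Lambda^6-\Lambda^5$, whereas $\|sh\|_t\leq1$ gives $\widehat\rho_T(sh)\leq2$. So $t\rho(h)\leq\Lambda^6$, and the claim follows from $n\leq2\Lambda^{12}t$. Finally, taking $U=I$ and $r=2\Lambda^{18}/n$ proves (b).
\end{proof}

Say that $\theta\in M$ \emph{survives} if $\Wealth_n(\theta)<1/\alpha$. The next lemma combines Lemma~\ref{lem:training}(b) with the volume argument of \citet{BlumK99}.

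\begin{lemma}
\label{lem:regret}
On the event of Lemma~\ref{lem:training}, every surviving $\theta$ satisfies
\[
\sup_{h\in\cK_t(\theta)}G(h)\leq L_1:=L+23V\ln\Lambda\leq\Lambda^2\,.
\]
\end{lemma}
\begin{proof}
Let $h,h'\in\cK_t(\theta)$. By \eqref{eq:elementary}, $G(h'/2)\geq-\widehat\rho_I(h')/2\geq-2\Lambda^{18}$. Concavity gives
\[
G\bigl((1-\delta)h+\delta h'/2\bigr)\geq(1-\delta)G(h)-1\,.
\]
As $h'$ varies, these bets fill a subset of $\cK_t(\theta)$ with prior mass at least $(\delta/2)^d\geq\Lambda^{-20V}$. Hence
\[
\ln\Wealth_n(\theta)\geq\ln w_k+(1-\delta)G(h)-1-20V\ln\Lambda\,.
\]
We have $w_k\geq\ln2/((k+3)\ln^2(k+3))$ and $k+3\leq4\ln(en)$. Therefore
\[
\ln(1/w_k)\leq\ln\ln(en)+2+2\ln(L+2)\leq\ln\ln(en)+2\ln\Lambda-1\,.
\]
Survival now gives $(1-\delta)G(h)\leq L+22V\ln\Lambda$. Dividing by $1-\delta$ adds at most $2\delta\Lambda^2\leq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}(i)}

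We keep the notation of Appendix~\ref{app:learned}. Define the envelope of $\cB$ and the set of outliers by
\[
H(x):=\sup_{h\in\cB}|\psi(h(x))|,\qquad O:=\{x:H(x)>\Lambda^{-3}\},\qquad q:=Q(O)\,.
\]
Definition~\ref{def:complexity} gives $n\E H^2\leq\Lambda^7$, so $nq\leq\Lambda^{13}$. Away from $O$, a deterministic partition of $\cB$ is enough.

\begin{lemma}
\label{lem:cells}
Let $f_h:=\ln(1+h)$ outside $O$ and $f_h:=0$ on $O$. There is a partition of $\cB$ into at most $\Lambda^{cV}$ cells such that, with probability at least $1-1/\Lambda$, all $h,h'$ in a common cell satisfy $|\sum_{i\in I}(f_h-f_{h'})(X_i)|\leq2$.
\end{lemma}
\begin{proof}
Outside $O$, every $h\in\cB$ has $|h|\leq\Lambda^{-3}$. So the functions $f_h$ have envelope $2H\ind_{O^c}$, and $|\ln(1+y)-y|\leq y^2$ for $|y|\leq1/2$ gives $n|\E f_h|\leq n\rho(h)+2nq\leq3\Lambda^{13}$. Let $\sigma:=\Lambda^{-3}/\sqrt n$. By (T1), we can split $\cB$ into $\Lambda^{cV}$ parts in which $\E(f_h-f_{h'})^2\leq\sigma^2$. Split each part further according to $\lfloor n\E f_h\rfloor$, which takes at most $\Lambda^{14}$ values.

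Consider the differences $f_h-f_{h'}$ within cells. They satisfy the covering bound of (T1), with a larger $c$, for the envelope $F:=4H\ind_{O^c}+\sigma$. Here $F\leq5\Lambda^{-3}$ and $1\leq\sqrt{\E F^2}/\sigma\leq\Lambda^7$. By (T3), the expected supremum of their centered sums over $I$ is at most
\[
c\sqrt{V\Lambda^{-6}\ln\Lambda}+cV\Lambda^{-3}\ln\Lambda\leq1/\Lambda\,.
\]
So this supremum is at most 1 with probability at least $1-1/\Lambda$. The means contribute at most 1.
\end{proof}

On $O$, we discretize the law itself. This step combines the double sample of \citet{VapnikC71} with the resampling device used in distribution-free lower bounds~\citep{Barber20}.

\paragraph{Discretizing the outliers.}
Let $S=(s_1,\ldots,s_J)$ consist of $J:=\Lambda^{28}$ independent draws from $Q(\cdot\mid O)$, and set
\[
Q_S:=Q(\cdot\cap O^c)+\frac qJ\sum_{j=1}^J\delta_{s_j}\,.
\]
If $q=0$, let $S$ be empty and $Q_S:=Q$. Given $S$, generate an i.i.d.\ sample $X'_1,\ldots,X'_n$ from $Q_S$ as follows. With probability $1-q$, draw from $Q(\cdot\mid O^c)$. Otherwise, choose a uniform index $j$ and output $s_j$. Let $X_i:=X'_i$, unless round $i$ repeats an earlier index, in which case $X_i$ is a fresh draw from $Q(\cdot\mid O)$. Unconditionally, $X_1,\ldots,X_n$ are i.i.d.\ with law $Q$. We evaluate $\phi$ and the wealth on this sample.

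Let $\mathcal G$ be the intersection of the events of Lemmas~\ref{lem:training} and~\ref{lem:cells} with the following three events:
\begin{enumerate}[label=(G\arabic*),leftmargin=*,itemsep=1pt]
\item no index is repeated, so that $X_i=X'_i$ for all $i$;
\item at most $\Lambda^{14}$ observations lie in $O$;
\item $n\sum_{p=1}^2|\E_{Q_S}\psi(h)^p-\E\psi(h)^p|\leq\Lambda$ for all $h\in\cH$.
\end{enumerate}
The first fails with probability at most $(nq)^2/J\leq1/\Lambda$. The second fails with probability at most $1/\Lambda$ by Markov's inequality. For the third, apply (T2) under $Q(\cdot\mid O)$ with a constant envelope. The supremum of the left side has expectation at most $c\,nq\sqrt{V/J}\leq1$, and Markov's inequality applies again. Hence $\Pr\{\mathcal G^c\}\leq8/\Lambda$.

For each $S$ and $\theta$, let $h_\theta$ be the bet of Lemma~\ref{lem:kelly} for the law $Q_S$, and let $u_\theta:=(1-\delta)h_\theta$.

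\paragraph{Surviving parameters have small bets.}
We claim that, on $\mathcal G$, every surviving $\theta$ satisfies
\begin{equation}
\label{eq:survivor}
u_\theta\in\cB,\qquad G(u_\theta)\leq L_1,\qquad
\ln\delta\leq\ln(1+u_\theta(X_i))\leq\Lambda^7-1\quad(i\in I)\,.
\end{equation}
If $u_\theta\notin\cB$, some $h=su_\theta$ with $0<s<1$ has $n\rho(h)=\Lambda^6$. Lemma~\ref{lem:kelly} and convexity give $\E_{Q_S}[1/(1+h)]\leq1$. By \eqref{eq:elementary}, this implies $\E_{Q_S}\psi(h)^2\leq4\E_{Q_S}\psi(h)$. Using (G3) twice, we obtain $5n\E_{Q_S}\psi(h)\geq\Lambda^6-\Lambda$ and then $n\E\psi(h)\geq\Lambda^6/5-2\Lambda$. Since $h\in\cB$ and $|I|\geq n/2$, Lemma~\ref{lem:training}(a) gives
\[
h\in\cK_t(\theta),\qquad\sum_{i\in I}\psi(h(X_i))\geq\frac{\Lambda^6}{20},\qquad\sum_{i\in I}\psi(h(X_i))^2\leq2\Lambda^6\,.
\]
By \eqref{eq:elementary}, $G(h/80)\geq\Lambda^6/3200>\Lambda^2$, contradicting Lemma~\ref{lem:regret}.

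Thus $u_\theta\in\cB$, and hence $u_\theta\in\cK_t(\theta)$. Lemma~\ref{lem:regret} bounds both $G(u_\theta)$ and $G(u_\theta/2)$ by $L_1$. Fix $i\in I$. By \eqref{eq:elementary}, the terms of $G(u_\theta/2)$ other than the $i$th sum to at least $-\widehat\rho_I(u_\theta)/2-1\geq-\Lambda^6-1$. Therefore
\[
\ln(1+u_\theta(X_i))\leq\ln2+\ln(1+u_\theta(X_i)/2)\leq\ln2+\Lambda^2+\Lambda^6+1\leq\Lambda^7-1\,.
\]
The lower bound in \eqref{eq:survivor} follows from $h_\theta\geq-1$.

\paragraph{Choosing representatives.}
Among the parameters with $u_\theta\in\cB$, call two equivalent if their bets lie in the same cell of Lemma~\ref{lem:cells} and give the same truth value to each inequality
\[
\ln(1+u_\theta(s_j))>l\delta\qquad(1\leq j\leq J,\ l\in\mathbb Z,\ |l\delta|\leq\Lambda^7)\,.
\]
There are fewer than $\Lambda^{55}$ such inequalities, so (T1) bounds the number of classes by $\Lambda^{cV}$. Choose one representative from each class. These choices depend only on $S$.

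Work on $\mathcal G$. Let $\theta$ survive, and let $\theta'$ be its representative. Every outlier $X_i$ with $i\in I$ is one of the points $s_j$. By the range in \eqref{eq:survivor}, it satisfies $\ln(1+u_{\theta'}(X_i))\leq\ln(1+u_\theta(X_i))+\delta$. Together with (G2) and Lemma~\ref{lem:cells}, this gives
\[
G(u_{\theta'})\leq G(u_\theta)+\delta\Lambda^{14}+2\leq L_1+3\,.
\]
The training observations contribute at most $\sum_{i\in T}u_{\theta'}(X_i)\leq\|u_{\theta'}\|_t\leq1$. Concavity gives $(1-\delta)\ln(1+h_{\theta'})\leq\ln(1+u_{\theta'})$. Using (G1), we conclude that
\begin{equation}
\label{eq:representative}
\sum_{i=1}^n\ln(1+h_{\theta'}(X'_i))\leq\frac{L_1+4}{1-\delta}\leq L_1+5\,.
\end{equation}

\paragraph{Change of measure.}
Let $\mathcal E$ be the event in \eqref{eq:power}. On $\mathcal E\cap\mathcal G$, the test $\phi$ rejects on $X'_1,\ldots,X'_n$, and some representative satisfies \eqref{eq:representative}. Given $S$, the representatives are fixed and this sample is i.i.d.\ with law $Q_S$. Applying \eqref{eq:change} under $Q_S$ to each representative gives
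\[
\Pr\{\mathcal E\cap\mathcal G\mid S\}\leq\Lambda^{cV}e^{L_1+5}\alpha'\,.
\]
This holds for each value of $S$, so no measurable choice of representatives is needed. Since $\ln\Lambda\leq c\ln(V\Gamma_n(L+2)/\eta)$, the right side is at most $1/\Lambda$ when $C$ is large enough. Hence $\Pr\{\mathcal E\}\leq9/\Lambda\leq\eta$. \qed

\subsection{Proof of Theorem~\ref{thm:general}(ii)}

Let $C_0\geq1$ be the constant of part (i), and let $\Xi:=V\Gamma_N(L+2)\geq2$. Suppose that $n\leq bN$ with $b\geq2$. Then $\ln\ln(en)\leq\ln\ln(eN)+\ln b$. Also $\Gamma_n\leq b\Gamma_N$, because the envelope in Definition~\ref{def:complexity} increases with $r$. So part (i) with $\eta=b^{-2}$ gives
\begin{equation}
\label{eq:tail}
\Pr_Q\{\tau_\alpha>n\}\leq\Pr_Q\{\phi=0\}+b^{-2}
\end{equation}
for every test $\phi$ on $n$ observations with level $\exp(-L-5C_0V\ln(\Xi b))$.

Let $b_0:=c_0/\epsilon$, where $c_0\geq80$ is an absolute constant chosen below. We take $C$ large compared with $C_0$ and $c_0$. For $1\leq n\leq b_0N$, apply \eqref{eq:tail} with $b=b_0$ and $\phi=\ind\{\tau'\leq n\}$. Since both stopping times are at least 1,
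\[
\sum_{0\leq n\leq b_0N}\Pr_Q\{\tau_\alpha>n\}\leq\E_Q[\tau']+N/b_0\,.
\]

For $n>b_0N$, let $j:=\lfloor n/\lceil4N\rceil\rfloor$. Then $j\geq b_0/10\geq8$ and $n\leq10jN$. Run $\tau'$ independently on $j$ disjoint blocks of length $\lceil4N\rceil$, and let $\phi$ reject if at least half the runs do. Its level is at most $2^j(\alpha')^{j/2}\leq(\alpha')^{j/4}$, and
\[
\frac j4\ln\frac1{\alpha'}\geq\ln\frac1{\alpha'}+\frac j8CV\ln2\geq L+5C_0V\ln(10j\,\Xi)\,.
\]
Under $Q$, each run rejects with probability at least $3/4$, by Markov's inequality. Hoeffding's inequality and \eqref{eq:tail} with $b=10j$ give $\Pr_Q\{\tau_\alpha>n\}\leq e^{-j/8}+(10j)^{-2}$. Each $j$ corresponds to at most $5N$ values of $n$, so these terms sum to at most $cN/b_0$. Thus $\E_Q[\tau_\alpha]\leq N+cN/b_0$, which is at most $(1+\epsilon)N$ for $c_0$ large enough. \qed

\subsection{Proof of Proposition~\ref{prop:capacity}}

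For bets, $\psi(h)^2=\min\{h^2,4\}$. The first claim follows.

For (i), all bets belong to the space of affine functions of $g$. This space has dimension $d+1$, which bounds the VC dimension of its subgraphs. Fix $r>0$ and a compact subset $\mathcal C\neq\{0\}$ of this space on which $\E\min\{h^2,4\}\leq r$. Choose $h_1,\ldots,h_k\in\mathcal C$ that form a basis of its span and maximize the absolute determinant. This is a barycentric spanner~\citep{AwerbuchK08}: by Cramer's rule, every $h\in\mathcal C$ has coordinates in $[-1,1]$. Hence $\min\{|h|,2\}\leq\sum_j\min\{|h_j|,2\}$, and Cauchy--Schwarz gives
\begin{equation}
\label{eq:spanner}
\E\sup_{h\in\mathcal C}\min\{h^2,4\}\leq(d+1)^2r\,.
\end{equation}
The closed set $\{h:\E\min\{h^2,4\}\leq r\}$ is an increasing union of compact sets, so monotone convergence extends \eqref{eq:spanner} to it.

For (ii), let $h=\langle\beta,g_\theta\rangle\neq0$ satisfy $\E\psi(h)^2\leq r$, and let $s:=\min\{1,2/(b\|\beta\|)\}$. Then $(sh)^2\leq\psi(h)^2$, so $r\geq\lambda\min\{\|\beta\|^2,4/b^2\}$. Therefore $\psi(h)^2\leq\min\{b^2\|\beta\|^2,4\}\leq b^2r/\lambda$ everywhere. \qed

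\section{Proofs of Section~\ref{sec:main}}
\label{app:main}

Theorems~\ref{thm:power} and~\ref{thm:time} follow from Theorem~\ref{thm:general} and Proposition~\ref{prop:capacity}(i), because $V\Gamma_x\leq(d+1)^3$ and $d+1\leq d(L+2)$.

\subsection{Proof of Corollary~\ref{cor:bounded}}

Write $\ell:=\lstar_Q\leq\ln B$. Suppose there are $a\geq0$ and $\kappa\in[1,2]$ such that, for every $L'>0$, some sequential test of level $e^{-L'}$ has expected time at most $\kappa(L'+a)/\ell$. We claim that
\begin{equation}
\label{eq:transfer}
\ell\,\E_Q[\tau_\alpha]\leq\kappa\bigl(x+a+Cd\ln(dy)\bigr),\qquad y:=x+a+2\,.
\end{equation}
Take $L':=x+C_1d\ln(dy)$, $N:=\kappa(L'+a)/\ell$, and $\epsilon:=1/y$, where $C_1\geq1$. Then $\ell N\leq4C_1(dy)^2$, so
\[
\ln\ln(eN)\leq\LL(\ell)+\ln\bigl(2+\ln(4C_1(dy)^2)\bigr)\,.
\]
The right side of \eqref{eq:handicap-time} is therefore at most $x+O(d\ln(C_1dy))$. This is at most $L'$ for a large absolute constant $C_1$, and Theorem~\ref{thm:time} gives \eqref{eq:transfer}.

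Let $h_m$ be the bet of Lemma~\ref{lem:kelly} for the law $Q$. By Jensen's inequality, it maximizes $\E\ln(1+h)$ over $\cK(m)$. For (i), stop when $\sum_i\ln(1+h_m(X_i))\geq L'$. Ville's inequality gives level $e^{-L'}$. The increments have mean $\ell$ and are at most $\ln B$. So Wald's identity lets us take $\kappa=1$ and $a=\ln B$.

For (ii), fix $\zeta\in(0,1/4)$ and let $c$ denote constants depending only on $d,B,\zeta$. By concavity and continuity, for each $m\in M$ there is $u_m=s_mh_m$ with $0<s_m\leq1-\zeta$ and $\E\ln(1+u_m)=(1-\zeta)\ell$. We have $1+u_m\in[\zeta,B]$ and $\E[1/(1+u_m)]\leq1$. Since $(z-1)^2\leq c(\ln z+1/z-1)$ on $[\zeta,B]$, it follows that $\E u_m^2\leq c\ell$. By \eqref{eq:spanner}, the functions $\ln(1+u_m)$ have an envelope $F$ with $\E F^2\leq c\ell$. For an integer $b$, (T2) gives
\[
\xi:=\inf_{m\in M}\sum_{i=1}^b\ln(1+u_m(X_i)),\qquad\E\xi\geq(1-\zeta)b\ell-c\sqrt{b\ell}\,.
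\]
Since $\ell\leq\ln B$, we can choose $b$ with $1\leq b\ell\leq c$ and $\E\xi\geq(1-2\zeta)b\ell$. Comparing $\xi$ with the sum for one fixed $m$ gives $\E[(\xi^+)^2]\leq c$.

The test that stops when $\inf_m\sum_{i\leq n}\ln(1+u_m(X_i))\geq L'$ has level $e^{-L'}$. At multiples of $b$, its statistic is at least a random walk with steps distributed as $\xi$. By \citet{Lorden70}, the expected overshoot of this walk is at most $\E[(\xi^+)^2]/\E\xi\leq c$. Wald's identity then bounds the expected time by $(L'+c)/((1-2\zeta)\ell)$. Apply \eqref{eq:transfer} with $\kappa=1/(1-2\zeta)$ and $a=c$, and take $\zeta$ small. \qed

\subsection{Proof of Theorem~\ref{thm:order}}

We use only the first two coordinates and set the others to zero. Let $J:=\lfloor1/(400\alpha)\rfloor\geq1$. For $1\leq j\leq J$, define
\[
b_j:=4^{-J-j},\qquad\kappa:=\Bigl(\sum_{j=1}^Jb_j^{-2}\Bigr)^{-1}\in\bigl[\tfrac12256^{-J},256^{-J}\bigr],\qquad p_j:=\kappa/b_j^2\,.
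\]

\paragraph{The alternatives.}
For $\sigma\in\{-1,1\}^J$ and $1\leq j\leq J+1$, let $z_j:=\sum_{l<j}\sigma_l4^{-l}$. Under $Q_\sigma$, draw a label $j$ with probability $p_j$, draw a sign $Y$ with mean $\sigma_jb_j$, and output $X=Y\cdot(1,z_j)$.

The bet $h(x):=4^{-J-1}(z_{J+1}x_1-x_2)$ satisfies $|h|\leq1/2$ on the cube. At label $j$, it equals $a_j\sigma_jb_jY$ for some $a_j\in[1/6,1/3]$. Hence
\begin{equation}
\label{eq:growth}
\lstar_{Q_\sigma}\geq\E_{Q_\sigma}[h-h^2]=\sum_jp_jb_j^2(a_j-a_j^2)\geq J\kappa/8\,.
\end{equation}
In particular, $\ln(1/\lstar_{Q_\sigma})\leq9J\leq1/\alpha$, which proves the bound on $B_\alpha(Q_\sigma)$.

Set $u:=\lfloor1/(J\kappa)\rfloor$ and $n:=u\lfloor\sqrt J\rfloor$, so that $1/(4\sqrt J)\leq n\kappa\leq1/\sqrt J$. Let $\mathbb Q$ be the joint law of a uniform $\sigma$ and of the labels $j_i$ and signs $Y_i$ drawn under $Q_\sigma$. We show that $\mathbb Q\{\tau\leq n\}\leq1/2$. The event $\{\tau\leq n\}$ is the union, over $t\in\{0,u,\ldots,n-u\}$, of
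\[
E_t:=\{(X_1,\ldots,X_s)\in A_s\text{ for some }t<s\leq t+u\}\,.
\]

\paragraph{A null process that imitates them.}
Fix $t$. Under the law $\Pr_t$, draw $t+u$ i.i.d.\ labels from $(p_j)$ and as many independent fair signs. For $v\in\{-1,1\}$, let
\[
R_j(v):=\prod_{i\leq t:\,j_i=j}(1+vb_jY_i)\,.
\]
Independently for each $j$, set $\sigma_j=v$ with probability proportional to $R_j(v)$. Then put $X_i:=Y_i\cdot(1,z_{j_i})$.

Rearrange the first $t$ observations by increasing label, breaking ties by index, and append zeros after time $t+u$. The resulting sequence satisfies the conditional null. To see this, reveal all labels first and then the signs in the new order. Reveal $\sigma_j$ as soon as all signs with label at most $j$ and index at most $t$ have appeared. Each sign is fair given everything revealed before it. Its direction is already known, because $z_j$ depends only on $\sigma_1,\ldots,\sigma_{j-1}$. The rearrangement does not affect $E_t$, so $\Pr_t\{E_t\}\leq\alpha$.

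\paragraph{Comparing the two laws.}
We use the second-moment method~\citep{IngsterS03}. For $\sigma$ and the first $t+u$ labels and signs, the likelihood ratio is
\[
\frac{\mathrm d\mathbb Q}{\mathrm d\Pr_t}=\prod_{j=1}^J\frac{R_j(1)+R_j(-1)}2\prod_{i=t+1}^{t+u}(1+\sigma_{j_i}b_{j_i}Y_i)\,.
\]
Let $n_j$ count label $j$ among the first $t$ labels, and let $\mathcal G_t:=\{n_j\leq2np_j\text{ for all }j\}$. Under $\Pr_t$, given $\sigma$ and the first $t$ rounds, the second product has second moment $(1+J\kappa)^u\leq e$. Given the first $t$ labels, on $\mathcal G_t$ the first product has second moment
\[
\prod_{j=1}^J\frac{(1+b_j^2)^{n_j}+(1-b_j^2)^{n_j}}2\leq\prod_{j=1}^J\cosh(n_jb_j^2)\leq\exp\bigl(J(2n\kappa)^2/2\bigr)\leq e^2\,.
\]
By Cauchy--Schwarz, $\mathbb Q\{E_t\cap\mathcal G_t\}\leq\sqrt{e^3\alpha}$.

All the events $\mathcal G_t$ hold if each label $j$ occurs at most $2np_j$ times in the first $n$ rounds. By Chebyshev's inequality, this fails with probability at most $\sum_j1/(np_j)=\sum_jb_j^2/(n\kappa)\leq1/4$. There are at most $\sqrt J$ values of $t$, so
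\[
\mathbb Q\{\tau\leq n\}\leq\frac14+\sqrt{e^3J\alpha}\leq\frac12\,.
\]
Hence some $\sigma$ has $\E_{Q_\sigma}[\tau]\geq n/2$. By \eqref{eq:growth}, $\lstar_{Q_\sigma}\E_{Q_\sigma}[\tau]\geq\sqrt J/64\geq c/\sqrt\alpha$. \qed

\end{document}
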